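\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\F}{{\rm F}}
\newcommand{\Flift}{{\rm F}_{\rm lift}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dH}{\,{\rm d}\Hn}

\title{A short proof of $\Gamma$-convergence for circle-valued\\
phase-field energies with linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bellettini, Marziani and Scala showed that Ambrosio--Tortorelli energies with
linear growth, restricted to circle-valued Sobolev maps, have a nonlocal
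$\Gamma$-limit given by an optimal lifting. We give a short proof of their
theorem, including the existence of the optimal lifting. The liftings of a
sequence with bounded energy are made to converge by composing them with
$1$-Lipschitz maps of the real line. This does not increase the energy, so the
classical scalar theorem applies directly.
\end{abstract}

\noindent{\bf AMS subject classification:} 49J45, 49Q20, 26B30.

\section{Introduction}

Throughout, $n\ge1$ and $\Om\subset\R^n$ is a bounded Lipschitz open set,
connected and simply connected. We regard $\Sone$ as the unit circle of
$\mathbb C$ and study the Ambrosio--Tortorelli type energies \cite{AT}
\begin{equation}\label{eq:Feps}
\F_\eps(u,v):=\int_\Om\Big(\psi(v)f(|\nabla u|)+\eps|\nabla v|^2
+\frac{W(v)}{\eps}\Big)\dx
\end{equation}
for $u\in W^{1,2}(\Om;\Sone)$ and $v\in W^{1,2}(\Om;[0,1])$. Such a map $u$ can
be written as $e^{i\varphi}$ with $\varphi\in W^{1,2}(\Om)$, and this affects the
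limit $\eps\to0^+$. For a quadratic bulk term, Bellettini, Marziani and Scala
\cite{BMS25} found that the $\Gamma$-limit charges the smallest jump set of a
lifting of $u$, rather than the jump set of $u$ itself. In \cite{BMS26} they
treated $f$ with linear growth and obtained the limit
\[
\int_\Om f(|\nabla u|)\dx+|D^cu|(\Om)+m_g[u],\qquad u\in BV(\Om;\Sone).
\]
Here $g$ is the bounded concave function \eqref{eq:g}, and
\begin{equation}\label{eq:mg}
m_g[u]:=\inf\Big\{\int_{S_\varphi}g(|\varphi^+-\varphi^-|)\dH:\
\varphi\in GBV(\Om),\ e^{i\varphi}=u\text{ a.e.}\Big\}.
\end{equation}
They also showed that this infimum is attained. We give a short proof of both
statements (Theorem~\ref{thm:main}).

\medskip
\noindent\textbf{The known proof.}
For real-valued functions the $\Gamma$-limit of \eqref{eq:Feps} is due to
Alicandro, Braides and Shah \cite{ABS}; see \cite{AF} for the unconstrained
vector case. One would like to apply their theorem to liftings $\varphi_k$ of a
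sequence $u_k\to u$. The obstacle is that $(\varphi_k)$ need not converge, even
up to constants, because its values on different parts of $\Om$ can drift
infinitely far apart. In \cite{BMS26} a Caccioppoli partition is built by
induction, using slicing and an argument from \cite{BMS25}, such that on each
piece $\varphi_k$ converges up to constants. The scalar lower bound is then
localised and applied once for each piece, and the resulting estimates are
combined by a lemma on suprema of measures. A further lower semicontinuity
argument shows that \eqref{eq:mg} is attained.

\medskip
\noindent\textbf{Folding the range.}
We leave the domain intact and act on the range. The values of $\varphi_k$ gather
in countably many clusters whose mutual distances diverge. The long gaps between
them leave room for a $1$-Lipschitz zigzag $T_k\colon\R\to\R$ that translates each
cluster back to the origin by a multiple of $2\pi$. The function
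$T_k\circ\varphi_k$ need not be a lifting of $u_k$. However, it is a Sobolev
function with no more energy than $\varphi_k$, and it converges a.e.\ to a lifting
of $u$ (Theorem~\ref{thm:fold}). The scalar theorem, used only on the whole of
$\Om$, now gives the lower bound. Comparison with the upper bound shows that this
same lifting minimises \eqref{eq:mg}. The compactness argument needs nothing
beyond the Sobolev and Rellich embeddings for $W^{1,1}(\Om)$. In particular, we
never need the regions occupied by the clusters to have finite perimeter.

\medskip
\noindent\textbf{Relation to earlier work.}
The reduction to scalar energies and the proof of the upper bound come from
\cite{BMS25,BMS26}. Compactness up to piecewise constant translations was proved
by Friedrich \cite{Fr} in $GSBV^p$, and by Dal Maso and Toader \cite{DMT} for
linear growth. Feldman and Stinson \cite{FS} locate the translations by
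concentration-compactness \cite{Li} in the range. Our Lemma~\ref{lem:clusters} is
a weak statement of this kind and follows the same idea. Its tail estimate is
modelled on the compactness proof for Caccioppoli partitions
\cite[Theorem 4.19]{AFP}, and the use of $\tanh$ to allow infinite limits appears
in \cite{CC}. None of these compactness theorems is used here. What is new, to our
knowledge, is the folding step and the resulting derivation of both the lower
bound and the attainment of \eqref{eq:mg}. We do not reprove the finer compactness
statements of \cite{BMS26} or its applications to the area functional.

\medskip
\noindent\textbf{Content of the paper.}
Section~\ref{sec:prelim} states the classical results we rely on and computes the
energy of a lifting. The theorem is stated in Section~\ref{sec:main}.
Section~\ref{sec:fold} contains the folding argument, and
Section~\ref{sec:proof} completes the proof.

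\section{Notation and preliminaries}\label{sec:prelim}

We write $|A|$ for the Lebesgue measure of $A$ and $t_+:=\max\{t,0\}$. The letter
$C$ denotes positive constants that may change from line to line. The hypotheses
on \eqref{eq:Feps} are those of \cite{ABS,BMS26}:
\begin{itemize}
\item[(a)] $\psi\colon[0,1]\to[0,1]$ is lower semicontinuous and increasing,
positive on $(0,1]$, with $\psi(0)=0$ and $\psi(1)=1$;
\item[(b)] $f\colon[0,+\infty)\to[0,+\infty)$ is increasing and convex, and
$f(t)/t\to1$ as $t\to+\infty$;
\item[(c)] $W\colon[0,1]\to[0,+\infty)$ is continuous and vanishes exactly at $1$.
\end{itemize}
For $z\ge0$ let
\begin{equation}\label{eq:g}
g(z):=\min_{0\le t\le1}\{\psi(t)z+2c_W(t)\},\qquad
c_W(t):=2\int_t^1\sqrt{W(s)}\,{\rm d}s,
\end{equation}
and put $g(+\infty):=\sup g$. The function $g$ is concave and nondecreasing, and
$0<g(z)\le\min\{z,2c_W(0)\}$ for $z>0$. Hence $g$ is continuous. Together with (b),
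these properties give
\begin{equation}\label{eq:growth}
\min\{z,2\}\le Cg(z),\qquad z\le C(1+f(z))\qquad\text{for all }z\ge0.
\end{equation}

\subsection{$BV$ and $GBV$ functions}

Our notation is that of \cite{AFP}. For $w\in BV_{\rm loc}(\Om;\R^m)$, the Cantor
part $D^cw$ is singular with respect to Lebesgue measure. Moreover, by
\cite[Proposition 3.92]{AFP},
\begin{itemize}
\item[(C)] $|D^cw|$ vanishes on Borel sets that are $\sigma$-finite for $\Hn$,
such as $S_w$, and on each level set of the approximate limit of $w$.
\end{itemize}

For measurable $\varphi\colon\Om\to\R$ and $M\in\mathbb N$ let
$\varphi^M:=\max\{-M,\min\{\varphi,M\}\}$. Then $\varphi\in GBV(\Om)$ if and only
if $\varphi^M\in BV_{\rm loc}(\Om)$ for all $M$. In this case
$S_\varphi=\bigcup_MS_{\varphi^M}$, and $\nabla\varphi=\nabla\varphi^M$ a.e.\ on
$\{|\varphi|<M\}$. The quantities $|\nabla\varphi|$, $|D^c\varphi|$ and
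$|\varphi^+-\varphi^-|\in[0,+\infty]$ are the increasing limits of the
corresponding quantities for $\varphi^M$; see \cite[Section 4.5]{AFP}. We set
\[
J(\varphi):=\int_{S_\varphi}g(|\varphi^+-\varphi^-|)\dH,\qquad
\F(\varphi):=\int_\Om f(|\nabla\varphi|)\dx+|D^c\varphi|(\Om)+J(\varphi),
\]
and $\F(\varphi):=+\infty$ if $\varphi\notin GBV(\Om)$. By monotone convergence,
\begin{equation}\label{eq:trunc}
\F(\varphi)=\sup_M\F(\varphi^M)\qquad\text{for every measurable }
\varphi\colon\Om\to\R.
\end{equation}

\subsection{The scalar approximation theorem}

Formula \eqref{eq:Feps} also defines $\F_\eps$ on
$\mathcal D:=W^{1,2}(\Om)\times W^{1,2}(\Om;[0,1])$. We need the $\Gamma$-convergence
theorem of \cite{ABS} only for bounded limits.

\begin{theorem}[Alicandro--Braides--Shah]\label{thm:ABS}
Let $\eps_k\to0^+$ and $\phi\in L^\infty(\Om)$.
\begin{itemize}
\item[(i)] If $(\phi_k,v_k)\in\mathcal D$ converge to $(\phi,1)$ in $L^1$, then
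$\F(\phi)\le\liminf_k\F_{\eps_k}(\phi_k,v_k)$.
\item[(ii)] There are $(\phi_k,v_k)\in\mathcal D$ converging to $(\phi,1)$ in $L^1$
with $\limsup_k\F_{\eps_k}(\phi_k,v_k)\le\F(\phi)$.
\end{itemize}
\end{theorem}

\subsection{Liftings and their energy}

We call a measurable $\varphi\colon\Om\to\R$ a \emph{lifting} of
$u\colon\Om\to\Sone$ if $e^{i\varphi}=u$ a.e. Two classical facts will be used.
\begin{itemize}
\item[(L1)] Every $u\in W^{1,2}(\Om;\Sone)$ has a lifting in $W^{1,2}(\Om)$
\cite{BZ,BM}. This is the only point where simple connectedness matters.
\item[(L2)] Every $u\in BV(\Om;\Sone)$ has a lifting in $BV(\Om)$ \cite{DI}.
\end{itemize}
For $(\varphi,v)\in\mathcal D$ we have $|\nabla e^{i\varphi}|=|\nabla\varphi|$, so
\begin{equation}\label{eq:same}
\F_\eps(e^{i\varphi},v)=\F_\eps(\varphi,v).
\end{equation}
The next lemma is the analogue of \eqref{eq:same} for the limit energy. For
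$u\in BV(\Om;\Sone)$ put
\[
E(u):=\int_\Om f(|\nabla u|)\dx+|D^cu|(\Om)<+\infty.
\]

\begin{lemma}[Energy of a lifting]\label{lem:chain}
Let $\varphi\in GBV(\Om)$ and $u:=e^{i\varphi}$. If $u\in BV(\Om;\Sone)$, then
$\F(\varphi)=E(u)+J(\varphi)$. Otherwise $\F(\varphi)=+\infty$.
\end{lemma}

\begin{proof}
Let $u_M:=e^{i\varphi^M}$, so that $u_M\to u$ in $L^1$. For Borel sets
$B\subset\Om$ define
\[
\lambda(B):=\int_B|\nabla\varphi|\dx+|D^c\varphi|(B)
+\int_{B\cap S_\varphi}\min\{|\varphi^+-\varphi^-|,2\}\dH .
\]
The chain rule in $BV$ \cite[Theorem 3.96]{AFP} gives
\[
|\nabla u_M|=|\nabla\varphi^M|,\qquad |D^cu_M|=|D^c\varphi^M|,\qquad
|Du_M|\le\lambda .
\]

Suppose that $\F(\varphi)<+\infty$. Then $\lambda$ is finite by
\eqref{eq:growth}. By lower semicontinuity of the variation,
$u\in BV(\Om;\Sone)$ and $|Du|\le\lambda$ on open sets, hence on Borel sets. By
(C), $|D^cu|$ is concentrated on a Lebesgue null set $B$ disjoint from
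$S_\varphi$. Thus
\begin{equation}\label{eq:cantor}
|D^cu|(\Om)\le\lambda(B)\le|D^c\varphi|(\Om).
\end{equation}

Now suppose only that $u\in BV(\Om;\Sone)$. Since $u=u_M$ on $\{|\varphi|<M\}$,
locality of approximate gradients gives $|\nabla u|=|\nabla\varphi|$ a.e. Let
$B_M$ be the set where $\varphi^M$ has an approximate limit lying in $(-M,M)$. At
each point of $B_M$ the set $\{|\varphi|<M\}$ has density one, so $u-u_M$ has
approximate limit $0$. By (C), $D^cu=D^cu_M$ on $B_M$, and $|D^c\varphi^M|$ is
concentrated on $B_M$. Therefore
\[
|D^c\varphi^M|(\Om)=|D^cu_M|(B_M)=|D^cu|(B_M)\le|D^cu|(\Om).
\]
Letting $M\to\infty$ we get $\F(\varphi)\le E(u)+J(\varphi)$. The reverse
inequality is trivial if $\F(\varphi)=+\infty$, and follows from
\eqref{eq:cantor} otherwise.
\end{proof}

\section{Statement of the main result}\label{sec:main}

On $L^1(\Om;\Sone)\times L^1(\Om)$ define
\begin{align*}
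\F_\eps^{\Sone}(u,v)&:=
\begin{cases}
\F_\eps(u,v)&\text{if }u\in W^{1,2}(\Om;\Sone),\ v\in W^{1,2}(\Om;[0,1]),\\
+\infty&\text{otherwise,}
\end{cases}\\
\Flift(u,v)&:=
\begin{cases}
E(u)+m_g[u]&\text{if }u\in BV(\Om;\Sone),\ v=1\text{ a.e.},\\
+\infty&\text{otherwise.}
\end{cases}
\end{align*}

\begin{theorem}[{\cite[Theorem 3.1]{BMS26}}]\label{thm:main}
Assume {\rm(a)--(c)}. As $\eps\to0^+$, the functionals $\F_\eps^{\Sone}$
$\Gamma$-converge to $\Flift$ in $L^1(\Om;\Sone)\times L^1(\Om)$. For every
$u\in BV(\Om;\Sone)$ the infimum in \eqref{eq:mg} is attained.
\end{theorem}

\section{Compactness of folded liftings}\label{sec:fold}

In this section $\eps_k\to0^+$, and $(\varphi_k,v_k)\in\mathcal D$ satisfy
\begin{equation}\label{eq:bound}
\sup_k\F_{\eps_k}(\varphi_k,v_k)<+\infty .
\end{equation}
Constants depend only on $\Om,\psi,f,W$ and this supremum. Subsequences are not
relabelled.

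\begin{theorem}[Folding]\label{thm:fold}
Along a subsequence, there are $1$-Lipschitz maps $T_k\colon\R\to\R$ and a
measurable function $\varphi\colon\Om\to\R$ such that
\[
T_k\circ\varphi_k\to\varphi\qquad\text{and}\qquad
e^{i\varphi_k}\to e^{i\varphi}\qquad\text{a.e.\ in }\Om .
\]
\end{theorem}

We first show that countably many translations capture almost every point.

\begin{lemma}[Clusters]\label{lem:clusters}
There are numbers $a_{k,j}\in2\pi\Z$, $j\ge1$, and a subsequence in $k$ with the
following property. For a.e.\ $x\in\Om$, all the limits
\[
\ell_j(x):=\lim_{k\to\infty}\big(\varphi_k(x)-a_{k,j}\big)\in[-\infty,+\infty],
\qquad j\ge1,
\]
exist, and at least one of them is finite.
\end{lemma}

\begin{proof}
\textit{Step 1: A $W^{1,1}$ bound.}
Let $w_k:=\min\{1,(4v_k-1)_+\}$. It vanishes where $v_k\le1/4$ and equals $1$
where $v_k\ge1/2$. Since $\psi$ is bounded away from zero on $[1/4,1]$, and $W$ on
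$[0,1/2]$, we have, using \eqref{eq:growth},
\begin{gather*}
w_k|\nabla\varphi_k|\le C\psi(v_k)\big(1+f(|\nabla\varphi_k|)\big),\\
|\nabla w_k|\le C\sqrt{W(v_k)}\,|\nabla v_k|
\le C\Big(\eps_k|\nabla v_k|^2+\frac{W(v_k)}{\eps_k}\Big).
\end{gather*}
So by \eqref{eq:bound} the functions
$\rho_k:=1+|\nabla w_k|+w_k|\nabla\varphi_k|$ are bounded in $L^1(\Om)$, and
\begin{equation}\label{eq:small}
|\{w_k<1\}|\le C\int_\Om W(v_k)\dx\le C\eps_k .
\end{equation}
Let $h\colon\R\to[-1,1]$ be $1$-Lipschitz. The product rule, and the fact that
$\nabla(h\circ\varphi_k)=0$ a.e.\ on $\{h(\varphi_k)=0\}$, give
\begin{equation}\label{eq:W11}
\|w_k\,h(\varphi_k)\|_{W^{1,1}(\Om)}\le\int_{\{h(\varphi_k)\ne0\}}\rho_k\dx .
\end{equation}

\smallskip
\noindent\textit{Step 2: Choice of the translations.}
For $a\in2\pi\Z$ put
\[
P_k(a):=\{w_k=1,\ |\varphi_k-a|\le\pi\},\qquad
\mu_k(a):=\int_{\{|\varphi_k-a|<2\pi\}}\rho_k\dx .
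\]
The sets $P_k(a)$ cover $\{w_k=1\}$, and
$\sum_a\mu_k(a)\le2\int_\Om\rho_k\dx\le C$. Take
$h(t)=\min\{1,(2\pi-|t-a|)_+\}$, so that $w_kh(\varphi_k)=1$ on $P_k(a)$. Then
\eqref{eq:W11} and the embedding $W^{1,1}(\Om)\subset L^{1+1/n}(\Om)$ yield
\begin{equation}\label{eq:sob}
|P_k(a)|\le C\mu_k(a)^{1+1/n}.
\end{equation}
Choose $a_{k,1},a_{k,2},\dots\in2\pi\Z$ in turn, each one maximising $\mu_k$ among
the points not yet chosen. This is possible because $\mu_k$ is summable. For every
$N\ge1$ and every $a\notin\{a_{k,1},\dots,a_{k,N}\}$ we have $\mu_k(a)\le C/N$, and
hence $|P_k(a)|\le CN^{-1/n}\mu_k(a)$ by \eqref{eq:sob}. Summing over these $a$ and
adding \eqref{eq:small}, we obtain
\begin{equation}\label{eq:tail}
\big|\{|\varphi_k-a_{k,j}|>\pi\text{ for all }j\le N\}\big|
\le C\eps_k+CN^{-1/n}.
\end{equation}

\smallskip
\noindent\textit{Step 3: Passage to the limit.}
For each $j$, the sequence $w_k\tanh(\varphi_k-a_{k,j})$ is bounded in
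$W^{1,1}(\Om)$ by \eqref{eq:W11}. By Rellich's theorem and a diagonal argument,
along a subsequence it converges a.e.\ for every $j$. By \eqref{eq:small} we may
also assume that $w_k\to1$ a.e. Thus all the limits $\ell_j$ exist a.e.

Let $Z$ be the set where they all exist and are infinite. For fixed $N$, each
point of $Z$ belongs to the set in \eqref{eq:tail} for all large $k$. Fatou's lemma
gives $|Z|\le CN^{-1/n}$. Since $N$ is arbitrary, $|Z|=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fold}]
Let $\Om_0$ be a set of full measure on which the conclusion of
Lemma~\ref{lem:clusters} holds. For $x\in\Om_0$ let $j(x)$ be the \emph{least}
index $j$ for which $\ell_j(x)$ is finite, and define the measurable function
\[
\varphi(x):=\ell_{j(x)}(x).
\]
Since $a_{k,j}\in2\pi\Z$, we have $e^{i\varphi_k}\to e^{i\varphi}$ on $\Om_0$.

Let $I:=\{j(x):x\in\Om_0\}$. If $j\in I$ and $j'<j$, there is a point at which
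$\ell_j$ is finite and $\ell_{j'}$ is infinite. Hence
$|a_{k,j}-a_{k,j'}|\to+\infty$. After passing to a further subsequence we may
therefore assume that
\begin{equation}\label{eq:gap}
|a_{k,j}-a_{k,j'}|>4k\qquad\text{for all distinct }j,j'\in I\cap[1,k].
\end{equation}
Define
\[
T_k(t):=\sum_{j\in I\cap[1,k]}\tau_k(t-a_{k,j}),\qquad
\tau_k(t):=
\begin{cases}
t&\text{if }|t|\le k,\\
\operatorname{sign}(t)\,(2k-|t|)_+&\text{if }|t|>k.
\end{cases}
\]
By \eqref{eq:gap} the summands have disjoint supports. So $T_k$ is continuous and
piecewise affine with slopes in $\{-1,0,1\}$, and thus $1$-Lipschitz. Fix
$x\in\Om_0$. For large $k$ we have $j(x)\le k$ and
$|\varphi_k(x)-a_{k,j(x)}|\le k$, and therefore
\[
T_k(\varphi_k(x))=\varphi_k(x)-a_{k,j(x)}\longrightarrow\varphi(x).\qedhere
\]
\end{proof}

\section{$\Gamma$-convergence and minimal liftings}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
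Fix $\eps_k\to0^+$, and let $\F'\le\F''$ be the lower and upper $\Gamma$-limits of
$\F^{\Sone}_{\eps_k}$. Recall that both are lower semicontinuous, and that
$\F'(u,v)$ is the minimum of $\liminf_k\F^{\Sone}_{\eps_k}(u_k,v_k)$ over all
sequences $(u_k,v_k)\to(u,v)$ \cite[Propositions 6.8 and 8.1]{DM}. A bound on the
energy forces $\int_\Om W(v_k)\dx\to0$, so $\F'(u,v)=+\infty$ unless $v=1$ a.e. It
remains to consider pairs $(u,1)$ with $u\in L^1(\Om;\Sone)$.

\medskip
\noindent\textit{Step 1: Lower bound. If $\F'(u,1)<+\infty$, then $u$ has a lifting
$\varphi_*\in GBV(\Om)$ with $\F(\varphi_*)\le\F'(u,1)$.}

Along a subsequence, choose pairs $(u_k,v_k)$ of finite energy that converge to
$(u,1)$ in $L^1$ and a.e., with $\F^{\Sone}_{\eps_k}(u_k,v_k)\to\F'(u,1)$. By (L1),
$u_k=e^{i\varphi_k}$ with $\varphi_k\in W^{1,2}(\Om)$. By \eqref{eq:same},
$\F_{\eps_k}(\varphi_k,v_k)\to\F'(u,1)$. Theorem~\ref{thm:fold} provides, along a
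further subsequence, $1$-Lipschitz maps $T_k$ and a lifting $\varphi_*$ of $u$ such
that $T_k\circ\varphi_k\to\varphi_*$ a.e.

Fix $M$. The functions $\phi_k:=(T_k\circ\varphi_k)^M$ belong to $W^{1,2}(\Om)$,
satisfy $|\nabla\phi_k|\le|\nabla\varphi_k|$ a.e., and converge to $\varphi_*^M$ in
$L^1$ by dominated convergence. Since $f$ is increasing,
Theorem~\ref{thm:ABS}(i) gives
\[
\F(\varphi_*^M)\le\liminf_{k\to\infty}\F_{\eps_k}(\phi_k,v_k)
\le\lim_{k\to\infty}\F_{\eps_k}(\varphi_k,v_k)=\F'(u,1).
\]
By \eqref{eq:trunc}, $\F(\varphi_*)\le\F'(u,1)$. In particular
$\varphi_*\in GBV(\Om)$.

\medskip
\noindent\textit{Step 2: Upper bound. Every lifting $\varphi$ of $u$ satisfies
$\F''(u,1)\le\F(\varphi)$.}

Fix $M$, and let $(\phi_k,v_k)$ be the sequence given by
Theorem~\ref{thm:ABS}(ii) for $\varphi^M$. Then $e^{i\phi_k}\in W^{1,2}(\Om;\Sone)$
and $e^{i\phi_k}\to e^{i\varphi^M}$ in $L^1$. By \eqref{eq:same} and
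\eqref{eq:trunc},
\[
\F''(e^{i\varphi^M},1)\le\F(\varphi^M)\le\F(\varphi).
\]
As $M\to\infty$ we have $e^{i\varphi^M}\to u$ in $L^1$, and the claim follows from
the lower semicontinuity of $\F''$.

\medskip
\noindent\textit{Step 3: Conclusion.}
If $u\notin BV(\Om;\Sone)$, then $\F'(u,1)=+\infty$ by Step 1 and
Lemma~\ref{lem:chain}.

If $u\in BV(\Om;\Sone)$, then $m_g[u]<+\infty$ by (L2) and the inequality
$g(z)\le z$. Step 2 and Lemma~\ref{lem:chain} give
$\F''(u,1)\le E(u)+m_g[u]<+\infty$. So Step 1 applies, and using
Lemma~\ref{lem:chain} once more we find
\[
E(u)+m_g[u]\le E(u)+J(\varphi_*)=\F(\varphi_*)
\le\F'(u,1)\le\F''(u,1)\le E(u)+m_g[u].
\]
Equality holds throughout. Hence $\F'=\F''=\Flift$ for every sequence
$\eps_k\to0^+$, and $J(\varphi_*)=m_g[u]$.
\end{proof}

\end{document}
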